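\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Counting 2-Systems of Arcs on Spheres by a Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Douba's theorem that the largest family of simple arcs joining two given distinct punctures of an $n$-punctured sphere, pairwise non-homotopic and meeting at most twice, has $\binom{n}{3}$ members. Cutting the sphere along a loop and regluing it with a reflection shows that the arcs lost on forgetting a puncture are no more numerous than those of a $1$-system. The upper bound then follows from Pascal's rule.
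\end{abstract}

\maketitle

\section{Introduction}

Let $p,q$ be distinct punctures of a sphere $S$ with $n\geq 3$ punctures. A \emph{$k$-system joining $p$ and $q$} is a set of simple arcs from $p$ to $q$, any two of which are non-homotopic and meet in at most $k$ points. We write $M_k(n)$ for the supremum of the sizes of such systems. Disjoint arcs are easy to count.

\begin{remark}\label{rem:zero}
We have $M_0(n)\leq n-2$. Indeed, $\ell\geq 2$ disjoint arcs from $p$ to $q$ cut the sphere into $\ell$ discs. If the arcs are pairwise non-homotopic, then each disc contains one of the other $n-2$ punctures.
\end{remark}

The study of $k$-systems began with closed curves, in work of Juvan, Malni\v{c} and Mohar \cite{JMM}. For arcs with unrestricted endpoints on a surface of Euler characteristic $\chi<0$, Przytycki showed that the largest $k$-system has size of order $|\chi|^{k+1}$. He also proved that $M_1(n)=\binom{n-1}{2}$ \cite[Theorems~1.5 and~1.7]{P}. The maximum size of a $2$-system on a sphere was found by Smith and Przytycki \cite{SP} for unrestricted endpoints, and by Bar-Natan \cite{B} for arcs with both ends at one given puncture. Douba settled the case of two distinct punctures.

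\begin{theorem}[{\cite[Theorem~1.3]{D}}]\label{thm:main}
For every $n\geq 3$, we have $M_2(n)=\binom{n}{3}$.
\end{theorem}

The purpose of this article is to give a short proof of Theorem~\ref{thm:main}. We obtain the upper bound from the recurrence
\begin{equation}\label{eq:rec}
M_k(n)\leq M_k(n-1)+M_{k-1}(n)\qquad (k=1,2,\quad n\geq 4).
\end{equation}
Fix a third puncture $r$, and call two arcs \emph{$r$-homotopic} if they become homotopic when $r$ is forgotten. The first term of \eqref{eq:rec} counts the $r$-homotopy classes in a $k$-system. The second comes from the following lemma.

\begin{lemma}\label{lem:key}
Let $k\in\{1,2\}$ and $n\geq 4$. A $k$-system joining $p$ and $q$ contains at most $M_{k-1}(n)$ unordered pairs of disjoint $r$-homotopic arcs.
\end{lemma}

Each such pair encloses a path from $p$ through $r$ to $q$. We find a loop at $r$ separating the first halves of all these paths from their second halves, and we reflect one side of the loop. This exchanges crossing and touching at $r$, and turns the paths into a $(k-1)$-system.

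The plan of forgetting a puncture and counting paths through it is due to Przytycki \cite[Section~5]{P}, and it is also Douba's plan. We take from Douba the configurations of $r$-homotopic pairs, the idea of completing the $r$-homotopy classes, and the restrictions on the paths through $r$ found in Steps~1--3 of Section~\ref{sec:key}; compare \cite[Lemma~4.1 and Sections~4, 6, 7]{D}. All of these are proved below.

Two things are new. The reflection replaces Douba's proof of \cite[Lemma~1.4]{D}, a second induction that relies on a theorem about corners of annular square diagrams, a lemma of Erd\H{o}s on chords, and Przytycki's value of $M_1(n)$. An averaging argument replaces his classification of maximal systems of $r$-homotopic arcs. Beyond plane topology, we use only the three standard facts listed in Section~\ref{sec:def}.

\subsection*{Organization}
Section~\ref{sec:def} fixes terminology, and Section~\ref{sec:example} gives the lower bound. In Section~\ref{sec:pairs} we study pairs of arcs with at most two crossings. Lemma~\ref{lem:key} is proved in Section~\ref{sec:key}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

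\section{Definitions}\label{sec:def}

\subsection{Arcs and faces}
We view the punctures as marked points of $S^2$. An \emph{arc} is a simple path that joins two distinct punctures and contains no others. Homotopies of arcs fix the endpoints and otherwise avoid the punctures. Common endpoints do not count as intersections, and $i(\alpha,\beta)$ is the least number of intersections between arcs homotopic to $\alpha$ and $\beta$. Juxtaposition denotes concatenation of paths.

A connected union of finitely many arcs, any two of which meet finitely often, is a graph whose vertices are the endpoints and the intersection points. Its \emph{faces} are the components of its complement in $S^2$; they are open discs. A \emph{corner} of a face is a sector of that face at a vertex. A face is a \emph{digon} if it has exactly two corners, and it is \emph{empty} if it contains no puncture.

Give $S$ a complete hyperbolic metric of finite area. We use the following facts. For the first and third, see \cite[Section~1.2]{FM}, in particular Proposition~1.7 and Section~1.2.7.
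\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Every arc is homotopic to a unique geodesic arc. Distinct geodesic arcs $\alpha,\beta$ meet transversally, in exactly $i(\alpha,\beta)$ points.
\item\label{F2} An empty face of a connected union of geodesic arcs has at least three corners. (It is a hyperbolic polygon, possibly with ideal vertices.)
\item\label{F3} (Bigon criterion.) Suppose that arcs $\alpha,\beta$ with the same endpoints meet finitely often, cross at each intersection point, and form no empty digon. Then they meet in exactly $i(\alpha,\beta)$ points.
\end{enumerate}
By \ref{F1}, pairwise non-homotopic arcs from $p$ to $q$ satisfying $i(\alpha,\beta)\leq k$ become a $k$-system when straightened to geodesics.

\subsection{Winding numbers}
Let $\alpha,\alpha'$ be paths with the same endpoints. We denote by $w=w_{\alpha,\alpha'}$ the winding number function of the loop that follows $\alpha$ and returns along $\alpha'$. It is locally constant on $S^2-(\alpha\cup\alpha')$, and it is well defined up to an additive constant, which depends on the point taken as infinity. If $\alpha,\alpha'$ are homotopic arcs, then $w$ has the same value at all punctures other than their endpoints, because the loop is null-homotopic in the complement of those punctures.

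\section{A 2-system with $\binom{n}{3}$ arcs}\label{sec:example}

The following example is modelled on that of \cite[Section~3]{D}, which was also found by Bar-Natan. Put $m=n-2$. Take $S$ to be the cylinder $\R\times(\R/\Z)$, with ends $p$ and $q$, punctured at $(1,0),\dots,(m,0)$.

Given $f\colon\{1,\dots,m\}\to\Z$, choose a function $F\colon\R\to\R$ with $f(j)<F(j)<f(j)+1$ for each $j$, linear between consecutive integers and constant on each side of $[1,m]$. The graph of $F$ projects to an arc $\alpha_f$, whose homotopy class depends only on $f$. Up to sign and an additive constant, the winding number of a pair $\alpha_f,\alpha_g$ at $(j,0)$ is $f(j)-g(j)$. Hence these arcs are non-homotopic whenever $f-g$ is not constant.

We claim that $i(\alpha_f,\alpha_g)\leq 2$ if there are integer-valued functions $u,v$ with
\begin{equation}\label{eq:uv}
f-g=u+v,\qquad \sum_{j=1}^{m-1}|u(j+1)-u(j)|\leq 2,\qquad \max v-\min v\leq 1.
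\end{equation}
Indeed, after moving a constant from $v$ to $u$, we may assume that $v$ takes values in $\{0,1\}$. Draw the arcs using $F(j)=f(j)+\frac34-\frac12v(j)$ and $G(j)=g(j)+\frac14+\frac12v(j)$. They meet where $F-G$ is an integer. Since $F(j)-G(j)=u(j)+\frac12$, this happens at most twice.

Let $h_a(j)$ be $1$ for $j\geq a$ and $0$ for $j<a$. Consider the functions
\[
\text{(I)}\ \ h_a-h_b+h_c\ \ (1\leq a<b<c\leq m+1),\qquad
\text{(II)}\ \ h_a+h_b\ \ (1\leq a\leq b\leq m).
\]
There are $\binom{m+1}{3}+\binom{m+1}{2}=\binom{n}{3}$ of them. The jumps $f(j)-f(j-1)$, for $2\leq j\leq m$, determine the type and the parameters of $f$, so no two of these functions differ by a constant. It remains to check \eqref{eq:uv}.
\begin{itemize}
\item If $f$ has type II and $g$ has type I, take $u=f$ and $v=-g$.
\item If $f=h_a+h_b$ and $g=h_{a'}+h_{b'}$, take $u=h_a-h_{a'}$ and $v=h_b-h_{b'}$.
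\item If both have type I, then both take values in $\{0,1\}$, and neither has $1,0,1,0$ as a subsequence. So $f-g$ changes sign at most twice, ignoring zeros. Choose $u$ with values in $\{-1,0\}$ and at most two jumps, equal to $0$ where $f>g$ and to $-1$ where $f<g$. Then $v=f-g-u$ takes values in $\{0,1\}$.
\end{itemize}
Thus $M_2(n)\geq\binom{n}{3}$.

\section{Pairs of arcs crossing at most twice}\label{sec:pairs}

\begin{lemma}\label{lem:order}
Let $\alpha,\alpha'$ be simple paths in $S^2$ from $p$ to $q$ that have exactly two other common points and cross at both. Then they visit these points in the same order.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ visits $x$ before $y$, and $\alpha'$ visits $y$ before $x$. The initial segments of $\alpha$ and $\alpha'$ ending at $y$ form a Jordan curve $J$. Since the paths cross at $y$, their final segments leave $y$ on the same side of $J$. That of $\alpha$ never meets $J$ again, while that of $\alpha'$ crosses $J$ exactly once, at $x$. So they cannot both end at $q$.
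\end{proof}

Let $\alpha,\alpha'$ be distinct geodesic arcs with the same endpoints and with $t\leq 2$ crossings. By Lemma~\ref{lem:order}, the crossings divide them into edges $\alpha=\alpha_0\cdots\alpha_t$ and $\alpha'=\alpha'_0\cdots\alpha'_t$ such that each $L_j=\alpha_j\cup\alpha_j'$ is a Jordan curve. The edges of $\alpha$ and $\alpha'$ alternate around a crossing, so $L_j$ and $L_{j+1}$ touch there without crossing. For $t=2$, the curves $L_0$ and $L_2$ are disjoint, and they lie either on the same side of $L_1$ or on opposite sides.

If $t=0$, there are two faces, both digons, with different values of $w$. Otherwise, the faces are as follows, with $w$ given up to sign and an additive constant (see Figure~\ref{fig:pairs}).
\begin{enumerate}[label=(\alph*)]
\item $t=1$. The curves $L_0,L_1$ bound digons, with $w=-1,1$. The remaining face lies between $\alpha_0'\alpha_1$ and $\alpha_0\alpha_1'$, and has $w=0$.
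\item $t=2$, same side. The curves $L_0,L_1,L_2$ bound digons, with $w=-1,1,-1$. The remaining face lies between $\alpha_0\alpha_1'\alpha_2$ and $\alpha_0'\alpha_1\alpha_2'$, and has $w=0$.
\item $t=2$, opposite sides. The curves $L_0,L_2$ bound digons, with $w=-1,2$. One further face lies between $\alpha_0'\alpha_1$ and $\alpha_0\alpha_1'$, and has $w=0$. The last lies between $\alpha_1'\alpha_2$ and $\alpha_1\alpha_2'$, and has $w=1$.
\end{enumerate}
In every case, the digons are exactly the faces on which $w$ is largest or smallest.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\begin{scope}
\draw[thick] plot[domain=0:2.4,samples=60] (\x,{0.5*sin(150*\x)});
\draw[thick,dashed] plot[domain=0:2.4,samples=60] (\x,{-0.5*sin(150*\x)});
\draw[fill=white] (0,0) circle (0.05) node[left] {$p$};
\draw[fill=white] (2.4,0) circle (0.05) node[right] {$q$};
\node at (0.6,0) {$-1$};
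\node at (1.8,0) {$1$};
\node at (1.2,0.9) {$0$};
\node at (1.2,-1.85) {(a)};
\end{scope}
\begin{scope}[xshift=3.6cm]
\draw[thick] plot[domain=0:3.6,samples=90] (\x,{0.5*sin(150*\x)});
\draw[thick,dashed] plot[domain=0:3.6,samples=90] (\x,{-0.5*sin(150*\x)});
\draw[fill=white] (0,0) circle (0.05) node[left] {$p$};
\draw[fill=white] (3.6,0) circle (0.05) node[right] {$q$};
\node at (0.6,0) {$-1$};
\node at (1.8,0) {$1$};
\node at (3.0,0) {$-1$};
\node at (1.8,0.9) {$0$};
\node at (1.8,-1.85) {(b)};
\end{scope}
\begin{scope}[xshift=10cm]
\draw[thick] plot[domain=0:540,samples=150] ({(0.35+\x/450)*cos(\x)},{(0.35+\x/450)*sin(\x)});
\draw[thick,dashed] plot[domain=0:540,samples=150] ({(0.35+\x/450)*cos(\x)},{-(0.35+\x/450)*sin(\x)});
\draw[fill=white] (0.35,0) circle (0.05) node[right] {$p$};
\draw[fill=white] (-1.55,0) circle (0.05) node[left] {$q$};
\node at (-0.2,0) {$-1$};
\node at (0.45,0.6) {$0$};
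\node at (-1.15,0) {$1$};
\node at (1.25,1.0) {$2$};
\node at (0,-1.85) {(c)};
\end{scope}
\end{tikzpicture}
\caption{The arcs $\alpha$ (solid) and $\alpha'$ (dashed), with the values of $w$.}
\label{fig:pairs}
\end{figure}

\begin{lemma}\label{lem:wind}
Let $\alpha,\alpha'$ be distinct geodesic arcs with the same endpoints, crossing at most twice.
\begin{enumerate}[label=(\roman*)]
\item The function $w$ is not constant on the punctures other than the endpoints.
\item Suppose that $n\geq 4$, and that $\alpha,\alpha'$ join $p$ and $q$ and are $r$-homotopic. Then one extreme value of $w$ is taken on a single face, which is a digon whose only puncture is $r$. Every face that is not a digon is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{F2}, every digon contains a puncture. So both extreme values of $w$ are taken at punctures, which proves (i). In (ii), all punctures other than $p,q,r$ have the same value of $w$. This value must be one extreme, and $w(r)$ the other. Thus $r$ is the only puncture with its value of $w$, and no puncture has an intermediate value. Since every digon contains a puncture, (ii) follows.
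\end{proof}

\begin{lemma}\label{lem:between}
Let $k\in\{1,2\}$ and $n\geq 4$. Let $\A$ be a $k$-system of geodesics joining $p$ and $q$ that is maximal under inclusion. If $\alpha,\alpha'\in\A$ are $r$-homotopic and cross $t\geq 1$ times, then some $\beta\in\A$ is $r$-homotopic to them and satisfies $i(\beta,\alpha)<t$ and $i(\beta,\alpha')<t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:wind}(ii), the faces other than digons are empty. In the three cases above, they provide the homotopies
\begin{align*}
\text{(a)}\quad&\alpha_0'\alpha_1\simeq\alpha_0\alpha_1',\\
\text{(b)}\quad&\alpha_0\alpha_1'\alpha_2\simeq\alpha_0'\alpha_1\alpha_2',\\
\text{(c)}\quad&\alpha_0'\alpha_1\alpha_2\simeq\alpha_0\alpha_1'\alpha_2\simeq\alpha_0\alpha_1\alpha_2'.
\end{align*}
Let $\beta$ be the geodesic homotopic to the listed arcs. One of those arcs is obtained by pushing $\alpha$ across the digon whose only puncture is $r$; in case (b), this is the middle digon, by Lemma~\ref{lem:wind}(ii). So $\beta$ is $r$-homotopic to $\alpha$.

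In cases (a) and (b), we can draw $\beta$ through the empty face, disjointly from $\alpha$ and $\alpha'$. In case (c), the arc $\alpha_0'\alpha_1\alpha_2$ shares only a final segment with $\alpha$, and it shares an initial segment and one further point with $\alpha'$. So $i(\beta,\alpha)=0$ and $i(\beta,\alpha')\leq 1$. This proves the two inequalities.

Now take $\gamma\in\A-\{\alpha,\alpha'\}$. Perturb it to miss $\alpha\cap\alpha'$, without changing its number of crossings with either arc. The two arcs listed in (a) or (b) together use every edge once. The three arcs listed in (c) together use every edge of $\alpha$ twice and every edge of $\alpha'$ once. Counting their intersections with $\gamma$ gives, respectively,
\[
2\,i(\beta,\gamma)\leq i(\alpha,\gamma)+i(\alpha',\gamma)\qquad\text{or}\qquad
3\,i(\beta,\gamma)\leq 2\,i(\alpha,\gamma)+i(\alpha',\gamma).
\]
Hence $i(\beta,\gamma)\leq k$ for every $\gamma\in\A$, and $\beta\in\A$ by maximality.
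\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Let $\A$ be the $k$-system, which we may assume to consist of geodesics. By Lemma~\ref{lem:wind}(ii), a pair of disjoint $r$-homotopic arcs $\alpha,\alpha'\in\A$ bounds a digon whose only puncture is $r$. Inside it, draw a simple path $\delta=\delta_p\delta_q$, where the \emph{half} $\delta_p$ runs from $p$ to $r$ and the \emph{half} $\delta_q$ runs from $r$ to $q$. By \ref{F1}, we may take both halves to be geodesic. We call $\delta$ the \emph{axis} of the pair.

Pushing $\delta$ off $r$, to one side or the other, gives arcs homotopic to $\alpha$ and $\alpha'$. So distinct pairs have distinct axes, and it suffices to show that any finite nonempty set $\D$ of axes has at most $M_{k-1}(n)$ elements.

For distinct $\delta,\eps\in\D$, let $N=N(\delta,\eps)$ be the number of points at which a half of $\delta$ crosses a half of $\eps$. Neither $r$ nor the points of a common half are counted. We say that $\delta$ and $\eps$ \emph{touch} if they have no common half and do not cross at $r$.

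\step{Step 1. We have $N\leq k-1$. If $\delta$ and $\eps$ touch, then $N\leq k-2$.}
We move both axes off $r$, in one of three ways.
\begin{itemize}
\item If they have no common half and cross at $r$, leave them in place and move the puncture into one of the four corners at that crossing.
\item If they have a common half, replace it by two parallel copies, one for each axis, arranged so that the paths cross at $r$. Then move the puncture into the thin digon between the copies.
\item If they touch, push each of them across $r$ towards the other. This creates two crossings and a small digon containing $r$.
\end{itemize}
The resulting arcs cross $N+1$ times in the first two cases, and $N+2$ times in the third. The new digon, if there is one, contains $r$. Every other face comes from a face of $\delta\cup\eps$, keeps the punctures of that face, and has at least as many corners. By \ref{F2}, there is therefore no empty digon. By \ref{F3}, the number of crossings is minimal. It is thus at most $k$, since both arcs are homotopic to members of $\A$.

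\step{Step 2. For all $\delta,\eps\in\D$, the halves $\delta_p$ and $\eps_q$ meet only at $r$.}
Suppose that they also meet at $x$. Axes are simple, so $\delta$ and $\eps$ have no common half. Since $N\geq 1$, Step~1 forces $N=1$ and a crossing at $r$. Thus $\delta$ and $\eps$ cross at $x$ and $r$, and have no other common points except $p$ and $q$. But $\delta$ visits $x$ first and $\eps$ visits $r$ first, contrary to Lemma~\ref{lem:order}.

\step{Step 3. A loop at $r$ separates all the halves $\delta_p$ from all the halves $\delta_q$.}
In the plane $S^2-\{r\}$, let $X$ be the union of the $\delta_p$ and let $Y$ be the union of the $\delta_q$, for $\delta\in\D$. These are connected, unbounded graphs, containing $p$ and $q$ respectively. They are disjoint by Step~2. Let $U$ be a thin closed regular neighbourhood of $X$ that misses $Y$ and contains no puncture except $p$. Each component of $\partial U$ is a circle or a properly embedded line, and so divides the plane into two sides, one of which contains $U$. Since $Y$ is connected, it lies on the other side of one such component $\lambda$. Both $X$ and $Y$ are unbounded, so $\lambda$ is a line. Hence $\lambda\cup\{r\}$ is a Jordan curve, and its only puncture is $r$.

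\medskip
By the Schoenflies theorem, we may now identify $S^2$ with $\R^2\cup\{\infty\}$ so that $r$ is the origin, $\lambda\cup\{r\}$ is the vertical axis together with $\infty$, and $X$ and $Y$ lie in the open left and right half-planes, respectively.

Let $\rho(x,y)=(x,-y)$. We define a new punctured sphere $S^*$ by keeping the punctures in the left half-plane, replacing those in the right half-plane by their images under $\rho$, and replacing $r$ by $\infty$. Then $S^*$ has $n$ punctures, and the origin is not one of them. For each $\delta\in\D$, the path
\[
\delta^*=\delta_p\,\rho(\delta_q)
\]
is an arc on $S^*$ from $p$ to $\rho(q)$; see Figure~\ref{fig:flip}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\begin{scope}
\draw[dotted,thick] (0,-1.1)--(0,1.1);
\draw[thick] plot[domain=-1.6:1.6,samples=81] (\x,{-0.55*sin(112.5*\x)});
\draw[thick,dashed] plot[domain=-1.6:1.6,samples=81] (\x,{0.55*sin(112.5*\x)});
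\draw[fill=white] (-1.6,0) circle (0.05) node[left] {$p$};
\draw[fill=white] (1.6,0) circle (0.05) node[right] {$q$};
\draw[fill=white] (0,0) circle (0.05);
\node at (0.3,0) {$r$};
\node at (-0.8,0.8) {$\delta$};
\node at (-0.8,-0.8) {$\eps$};
\end{scope}
\draw[->] (2.5,0)--(3.3,0);
\begin{scope}[xshift=5.8cm]
\draw[dotted,thick] (0,-1.1)--(0,1.1);
\draw[thick] plot[domain=-1.6:1.6,samples=81] (\x,{0.55*abs(sin(112.5*\x))});
\draw[thick,dashed] plot[domain=-1.6:1.6,samples=81] (\x,{-0.55*abs(sin(112.5*\x))});
\draw[fill=white] (-1.6,0) circle (0.05) node[left] {$p$};
\draw[fill=white] (1.6,0) circle (0.05) node[right] {$\rho(q)$};
\node at (-0.8,0.8) {$\delta^*$};
\node at (-0.8,-0.8) {$\eps^*$};
\end{scope}
\end{tikzpicture}
\caption{Reflecting the right half-plane turns a crossing at $r$ into a removable contact. The other punctures are not drawn.}
\label{fig:flip}
\end{figure}

\step{Step 4. For distinct $\delta,\eps\in\D$, we have $i(\delta^*,\eps^*)\leq k-1$.}
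Away from the origin, $\delta^*$ and $\eps^*$ cross $N$ times. If they have a common half, we can pull them apart along it without creating a crossing. Otherwise, two halves reach the origin from the left and two from the right, and $\rho$ reverses the order of the latter two. So $\delta^*$ and $\eps^*$ cross at the origin exactly when $\delta$ and $\eps$ touch. If they do not cross there, we can pull them apart there. Thus $i(\delta^*,\eps^*)$ is at most $N+1$ if $\delta$ and $\eps$ touch, and at most $N$ otherwise. Step~1 gives the claim.

\step{Step 5. For distinct $\delta,\eps\in\D$, the arcs $\delta^*,\eps^*$ are not homotopic on $S^*$.}
Normalize all winding numbers to vanish at $\infty$. Suppose that $\delta_p\neq\eps_p$. These geodesics cross at most once, by Step~1. By Lemma~\ref{lem:wind}(i), the loop they form has nonzero winding number about some puncture $s\neq p,r$ of $S$. This loop lies in the closed left half-plane, so $s$ is on the left and is also a puncture of $S^*$. The loop formed by $\rho(\delta_q)$ and $\rho(\eps_q)$ lies in the closed right half-plane, so it does not wind about $s$. Therefore
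\[
w_{\delta^*,\eps^*}(s)\neq 0=w_{\delta^*,\eps^*}(\infty),
\]
and $\delta^*,\eps^*$ are not homotopic. If instead $\delta_q\neq\eps_q$, the same argument applies with the sides exchanged, since $\rho$ changes only the sign of a winding number.

\medskip
By Steps~4 and~5, the arcs $\delta^*$ straighten to a $(k-1)$-system of size $|\D|$ joining two distinct punctures of the $n$-punctured sphere $S^*$. Hence $|\D|\leq M_{k-1}(n)$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first prove \eqref{eq:rec}. Let $k\in\{1,2\}$ and $n\geq 4$. Any $k$-system joining $p$ and $q$ can be straightened and then extended to a maximal $k$-system $\A$ of geodesics. Form the graph with vertex set $\A$ in which two arcs are adjacent if they are disjoint and $r$-homotopic.

By Lemma~\ref{lem:between} and induction on the number of crossings, any two $r$-homotopic arcs of $\A$ lie in the same component. So one arc from each component gives, after $r$ is forgotten, a $k$-system on an $(n-1)$-punctured sphere. The graph therefore has at most $M_k(n-1)$ components. By Lemma~\ref{lem:key}, it has at most $M_{k-1}(n)$ edges. The number of vertices of a graph is at most the number of components plus the number of edges, and \eqref{eq:rec} follows.

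We now claim that
\[
M_k(n)\leq\binom{n+k-2}{k+1}\qquad (k=0,1,2,\quad n\geq 3).
\]
For $k=0$, this is Remark~\ref{rem:zero}. For $n=3$, there is only one puncture besides $p$ and $q$, so Lemma~\ref{lem:wind}(i) gives $M_k(3)\leq 1$. In the remaining cases, \eqref{eq:rec} and induction on $n+k$ give
\[
M_k(n)\leq\binom{n+k-3}{k+1}+\binom{n+k-3}{k}=\binom{n+k-2}{k+1}.
\]
The case $k=1$ is Przytycki's upper bound for distinct endpoints. The case $k=2$ reads $M_2(n)\leq\binom{n}{3}$, and Section~\ref{sec:example} shows that equality holds. \qed

\end{document}
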